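# Failure of the functional central limit theorem for persistent Betti numbers on cylinders with three unbounded directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persistent Betti numbers of a homogeneous Poisson process are known to satisfy a functional central limit theorem on cylinders that grow in one direction. We show that this can fail once three directions grow. For every $d\ge 3$ we construct a compact connected set $A$ such that, on $\mathbb R^d\times A$, the normalized persistent Betti numbers of degree one are not tight. This holds for both the Čech and the Vietoris–Rips filtration. The cause is a first-order phase transition: at one radius, a positive density of short loops becomes null-homologous at once.

## 1 Introduction

Persistence diagrams are used to test whether a point pattern fits a null model. Most test statistics read the diagram at all scales simultaneously. Their asymptotic law therefore rests on a functional central limit theorem (CLT) for the persistent Betti numbers.

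For fixed radii, the theory is well developed. Yogeshwaran, Subag and Adler [24] proved a CLT for Betti numbers, and Hiraoka, Shirai and Trinh [13] proved one for persistent Betti numbers. Multivariate versions, Gibbs input and further homology theories are treated in [17, 14, 23]. These results allow the underlying graph to percolate.

Less is known about the whole process. Owada and Thomas [21] describe the finite-dimensional limit of the Betti curve at small radii. Biscio, Chenavier, Hirsch and Svane [3] prove a functional CLT for features of bounded spatial size. Krebs and Hirsch [16] remove this truncation for windows $[-n/2,n/2]\times A$, which grow in a single direction. In each case the restriction suppresses long-range dependence. As the pointwise theorems need no such restriction, one might expect that the Betti process is always tight and that only a better proof is missing.

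We show that it is not always tight. If the axis $\mathbb R$ is replaced by $\mathbb R^d$ with $d\ge3$, the functional CLT is false for a suitable cross-section. No argument that applies to all compact cross-sections can therefore remove the restriction in [16]. Our cross-section is constructed for this purpose. It has very high dimension and is not convex, whereas [16] takes $A$ convex. We do not settle the case of a homogeneous process on $\mathbb R^d$ itself, or on $\mathbb R^d\times A$ with $A$ convex.

The mechanism has a mean-field precedent. Linial and Peled [20] showed that the density of null-homologous triangles in the Linial–Meshulam complex jumps at a threshold. Random linear equations over $\mathbb F_2$ behave similarly [9, 22], and spatially coupled systems of such equations are studied in coding theory [12]. We choose $A$ so that the complex encodes a system of this kind.

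The main difficulty is to preserve the jump at finite range in a random environment. Randomness rounds first-order transitions in dimensions one and two [15, 1]. In dimension three, order survives in the random field Ising model [6], but the short argument of Ding and Zhuang [8] and its extension [7] use a symmetry between the phases. Our phases have no such symmetry.

The proof has three parts: a Peierls estimate, lower bounds for ranks that hold on all regions simultaneously, and a pruning procedure for interfaces. The coarse-graining in the first part follows the treatment of Kac potentials in [19], and its counting is the first-moment method for linear equations. The second part combines Edmonds' greedy bases [10] with the multiscale idea of Fisher, Fröhlich and Spencer [11]. We conclude by a forbidden-gap argument, as in [4].

The paper is organized as follows. Section 2 states the results. Section 3 constructs the cross-section and reduces its homology to a sparse matrix. Section 4 proves the phase transition. An appendix collects standard facts about add-one costs and tightness.

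## 2 Model and main result

Let $A\subset\mathbb R^D$ be compact, and let $\mathcal P$ be a unit-intensity Poisson process on $\mathbb R^d\times A$. Write $\mathcal P_L$ for its restriction to $[0,L)^d\times A$, where $L\in\mathbb N$.

The *filtration time* of a finite set is the radius of its smallest enclosing ball in the Čech filtration, and half its diameter in the Vietoris–Rips (VR) filtration. Let $X_r$ be the complex of finite subsets of $\mathcal P$ with filtration time at most $r$. Homology has coefficients in $\mathbb F_2$.

Let $\beta_L^{r,s}$ be the number of one-dimensional features of $\mathcal P_L$ that are born by time $r$ and die after time $s$. Thus $\beta_L^{r,r}$ is the first Betti number. Put
$$Z_L(r,s)=L^{-d/2}\big(\beta_L^{r,s}-\mathbb E\beta_L^{r,s}\big).$$

**Theorem 2.1 (Failure of the functional CLT).** *Let $d\ge3$. There is a compact set $A$ in some $\mathbb R^D$, the closure of a connected open set, with the following property. For each of the Čech and VR filtrations there is $r_*>0$ such that, for every $T>r_*$, no subsequence of $\{Z_L(r,s)\}_{(r,s)\in[0,T]^2}$ is tight in the Skorokhod topology. The same holds for the Betti curve $r\mapsto Z_L(r,r)$ on any compact interval with $r_*$ in its interior.*

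The reason is a discontinuity in the response of the mean Betti number to a change of intensity.

**Theorem 2.2 (First-order transition).** *For the same $A$ and $r_*$, the limit*
$$\Psi(r)=\lim_{L\to\infty}L^{-d}\operatorname{Cov}\big(\beta_L^{r,r},\#\mathcal P_L\big)$$
*exists for all $r$, and $\Psi(r_*+)>\Psi(r_*-)$.*

The proof uses only the masses that the intensity gives to finitely many small balls in $A$, and the smallness of the remaining mass. Both theorems therefore also hold when $A$ is a ball and the intensity is a suitable smooth positive function of the cross-section coordinate.

## 3 The cross-section

We fix $d\ge3$ and a large integer $k$. Constants $c,C>0$ depend only on $d$ and may change from line to line. The *position* of a point is its coordinate in $\mathbb R^d$. Unless we speak of filtration times or of the cross-section, distances refer to positions. Neighborhoods of regions are taken in the sup-norm, and $tQ$ is the cube concentric with $Q$ and $t$ times as large.

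We use the constants
$$K=20k,\qquad \varepsilon=e^{-\sqrt k/2},\qquad \delta=\sqrt\varepsilon,\qquad \ell_0=k^{C_0}.$$
Here $C_0$ is a large integer depending only on $d$, and $k$ is chosen after $C_0$. Thus $\ell_0$ dominates the powers $k^C$ that occur below, while $\delta$ is smaller than any fixed negative power of $\ell_0$.

### 3.1 Types and triangles

Let $i$ range over $\mathbb Z/k\mathbb Z$. There are three kinds of types.

- There is one *hub* type of each class $i$.
- There is a *variable* type $(i,o)$ for each class $i$ and each *color* $o\le n_{\mathsf o}$. It points to the hub types $i$ and $i+1$.
- There is a *check* type $(o_1,\dots,o_k,l)$ for each vector of colors and each *tag* $l\le n_{\mathsf t}$. It points to all hub types and to the variable types $(i,o_i)$.

Two types are *linked* if one points to the other. Let $D$ be the number of types and $(\mathbf e_w)$ an orthonormal basis indexed by them. Put
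$$a_w=k\,\mathbf e_w+k^{-1}\sum_{w'\,:\,w\to w'}\mathbf e_{w'}.$$
For distinct types,
$$|a_w-a_{w'}|^2=2k^2-2\cdot\mathbf 1\{w,w'\text{ linked}\}+k^{-2}j(w,w'),\tag{3.1}$$
where $j(w,w')\le4k$ counts the types to which exactly one of $w,w'$ points.

The set $A$ consists of closed balls of radii at most $\varsigma$ around the $a_w$, joined by thin tubes. A point whose cross-section coordinate lies in the ball around $a_w$ has type $w$. All other points are *stray*.

A dilation only rescales the radius, so we may work with any constant intensity. By choosing the radii of the balls we can then prescribe the intensity of each type per unit volume of $\mathbb R^d$. Each hub type gets intensity $n_{\mathsf h}$, and each variable type gets $n/n_{\mathsf o}$. With $N=kn$ and $|B_1|$ the volume of the unit ball in $\mathbb R^d$, the checks get total intensity $N(n_{\mathsf o}/(n|B_1|))^k$, divided equally among their types.

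Consider a pairwise linked check, variable and hub whose cross-section coordinates are the centers $a_w$. Let $R(t)$ be their least filtration time when the check and the variable are at distance $t$ and the position of the hub is free. By (3.1), $R$ does not depend on the triple. It is convex, because filtration times are convex functions of the points. For $t\le2$,
$$4R(t)^2=2k^2-2+t^2+O(1/k)\ \ \text{(VR)},\qquad 9R(t)^2=6k^2-6+\tfrac32t^2+O(1/k)\ \ \text{(Čech)}.$$
For the second formula, note that nine times the squared enclosing radius of a triangle is at least the sum of its squared sides. Equality holds up to $O(k^{-2})$ when all squared sides are $2k^2+O(1)$.

In particular $R$ is strictly increasing on $[1/2,2]$. From now on we consider the radii
$$r=R(\rho),\qquad \alpha:=\rho^{dk}\in[1-\delta,1+\delta].$$
Let $\rho_-$ be the smallest such $\rho$. Divide $\mathbb R^d$ into *cells* of side $h$, where $1/h\in\mathbb N$. The distance between two cells is that between their centers.

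**Lemma 3.1 (Triangles).** *Given $\eta>0$, the following hold for small $h$ and $\varsigma$.*

(a) *The endpoints of an edge are at distance at most $2k$.*

(b) *A triangle with no stray vertex and three distinct types consists of a pairwise linked check, variable and hub. Their mutual distances are at most $2$, and the cells of the check and the variable are at distance at most $\rho+\eta$.*

(c) *For two cells at distance at most $\rho-\eta$ there is a third cell, not depending on $\rho$, such that any pairwise linked check, variable and hub in these respective cells span a triangle.*

(d) *If a check or variable is adjacent to two hubs of one class, both within distance $2$, the three points span a triangle. A variable is adjacent to the linked hubs in its own cell.*

*Proof.* Part (a) holds because $r\le k$. In the VR filtration, distinct unlinked types are never adjacent, and linked ones only within distance $1.1$. In the Čech filtration, $9r^2<6k^2-4.4$, while a triple of distinct types with an unlinked pair has squared sides summing to at least $6k^2-4-o(1)$ as $\varsigma\to0$. For a pairwise linked triple, the squared distances sum to at most $1.6$. The only pairwise linked triples are those in (b).

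Moving each point by at most $x$ changes a filtration time by at most $x$. Since $R$ is strictly increasing, this gives the rest of (b). It also gives (c), if we take the cell containing the optimal hub position for the two centers. Part (d) is immediate for VR. For Čech, the three points lie in a ball of squared radius $k^2/2+O(1)<r^2$. ∎

### 3.2 Reduction to a sparse matrix

A check is *regular* if within distance $2k$ of it there is no stray point and there are no two checks with the same tag. A variable is *regular* if within distance $2k$ there is no stray point and there are no two variables of the same type.

An edge from a variable to a linked hub at distance at most $2$ is *short*. An edge is *private* if it ends at a regular check, or if it is not short and joins a regular variable to a hub or a variable. All other edges are *public*.

The *rows* of our matrix are the public edges that are not short, together with one symbol $e_v$ for each variable $v$. An edge is located at its lexicographically first endpoint, and $e_v$ is located at $v$.

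For a variable $v$ of class $i$, choose hubs $y_v$ of class $i$ and $y_v'$ of class $i+1$ joined to $v$ by short edges, if there are any. We take the lexicographically first such hub in the cell of $v$ when possible, and the first one overall otherwise. Define a linear map $\pi$ from chains of public edges to combinations of rows by
$$\pi(vy)=yy_v\ \ (y\text{ of class }i),\qquad \pi(vy)=e_v+yy_v'\ \ (y\text{ of class }i+1)$$
on short edges, with $yy=0$, and by the identity on the other public edges.

A *column located at a point $x\in\mathcal P$* is a vector $\pi(\partial\omega)$, where $\omega$ is a $2$-chain whose triangles all contain $x$ and whose boundary consists of public edges.

**Lemma 3.2 (Reduction).** (a) *A cycle $\gamma$ of public edges bounds in $X_r$ if and only if $\pi\gamma$ lies in the span of the columns.*

(b) *The colors of a regular check affect neither the rows nor the columns located at other points.*

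*Proof.* By Lemma 3.1(b), a triangle through a regular check contains no other check. Its opposite edge is short, or joins two hubs, or joins two variables of equal type, so it is public. A triangle through a regular variable contains no other variable. Hence we can assign each private edge to a regular endpoint, preferring checks, so that all private edges of a triangle have the same owner.

Split a $2$-chain with public boundary according to owners, keeping triangles with no private edge separate. Each part has public boundary. Thus the columns span the image under $\pi$ of all public boundaries.

The kernel of $\pi$ is spanned by the boundaries of the triangles $(v,y,y_v)$ and $(v,y,y'_v)$, which exist by Lemma 3.1(d), and by the edges $vy_v$. These edges form a forest and so support no cycle. This proves (a).

For (b), let $\omega$ define a column at $x$, and let $c\ne x$ be a regular check. Then $\omega$ contains no triangle $(x,c,x')$, since the private edge $cx'$ could not cancel. Moreover, regularity of checks does not depend on their colors. ∎

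We call the cubes $x+[0,1)^d$, $x\in\mathbb Z^d$, *sites*. For a finite union $\Omega$ of sites, put

- $\mathcal R(\Omega)$: the set of rows located in $\Omega$;
- $f(\Omega)$: the rank of the columns located in $\Omega$;
- $g(\Omega)$: the rank of the rows located in $\Omega$, taking all columns into account.

The matrix is local. A column is supported within distance $K$ of its location. If the points in one site are changed, the old and new matrices agree, up to zero columns, once the rows within distance $K$ of that site are deleted.

### 3.3 Good blocks and choice of parameters

For a cell $\Delta$, let $V_i(\Delta)$ be the set of variables of class $i$ in cells at distance at most $\rho-\eta$ from $\Delta$. A check in $\Delta$ with colors $(o_i)$ is *complete* if each $V_i(\Delta)$ contains a variable of color $o_i$. It is *almost complete* if this holds with $\rho+\eta$ in place of $\rho-\eta$.

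A *block* is a cube of the grid of side $\ell_0$. A block $Q$ is *good* if the following conditions hold, and *bad* otherwise.

- **(G1)** Each cell of $3Q$ contains a hub of each class and $(1\pm h)nh^d$ variables of each class. No two variables in $3Q$ have the same type. There are at most $\varepsilon N$ pairs of hubs in $3Q$.
- **(G2)** There is no stray point in $3Q$, and no two checks in $3Q$ have the same tag.
- **(G3)** In each cell of $Q$, the numbers of complete and of almost complete checks are both $(\alpha\pm\varepsilon)Nh^d$.

Let $c$ be a complete check in a block satisfying (G1), and let $v_1,\dots,v_k$ be its variables. Let $y_i$ and $y_i'$ be the first hubs of classes $i$ and $i+1$ in the cell that Lemma 3.1(c) provides for $c$ and $v_i$. Then
$$\gamma_c=\sum_i\big(y_iv_i+v_iy_i'+y_i'y_{i+1}\big)$$
is a cycle in the link of $c$. Hence $\pi\gamma_c$ is a column at $c$, and
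$$\pi\gamma_c=\sum_ie_{v_i}+\text{(a chain of hub edges determined by the cells of }c,v_1,\dots,v_k).\tag{3.2}$$
Each complete check thus imposes a parity equation on $k$ nearby variables.

In a good block there are essentially no other equations. A column not located at a check involves only triangles with two hubs of one class. It contains an even number of edges from any variable to any hub class, so its image under $\pi$ consists of hub edges.

A column at a check comes from a cycle in its link. That link contains at most one variable of each class and no edge between different hub classes. Counting the edges that leave each hub class shows that the $k$ coefficients $e_{v_i}$ agree, and that they vanish unless the check is almost complete. Consequently, for a union $\Omega$ of sites in a good block,
$$|\mathcal R(\Omega)|\le N\big((1+\varepsilon)|\Omega|+\varepsilon\big),\qquad f(\Omega)\le N\big((\alpha+\varepsilon)|\Omega|+\varepsilon\big).\tag{3.3}$$
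In any block $Q$, both quantities are at most $|\mathcal R(3Q)|$. Put
$$b_0(Q)=\mathbf 1\{Q\text{ is bad}\}\big(\ell_0^d+|\mathcal R(3Q)|/N\big).$$

**Lemma 3.3 (Parameters).** *The parameters can be chosen so that, for both filtrations, all $\rho$, all sites $x$ and all blocks $Q$,*
$$\mathbb E|\mathcal R(x)|^2\le4N^2,\qquad \mathbb E\,b_0(Q)^2\le\varepsilon^2.$$

*Proof.* We choose $\eta$, $h$, $n_{\mathsf h}$, $n$, $n_{\mathsf o}$, $n_{\mathsf t}$, $\varsigma$ and the stray intensity in this order, each sufficiently small or large. Then (G1) and (G2) hold with probability as close to one as we wish.

Under (G1), $|V_i(\Delta)|=n|B_1|\rho^d(1+O(\eta))$. Given the hubs and variables, the counts in (G3) are therefore Poisson with mean $\alpha Nh^d(1+O(k\eta))$. So (G3) also holds with high probability.

The rows are symbols $e_v$, hub edges and remaining public edges. The number of the first two kinds in a site, divided by $N$, tends to $1$ in $L^4$ as $n\to\infty$. A remaining edge joins an irregular variable to a hub or variable, or ends at an irregular check or a stray point. The number of such edges in a site becomes arbitrarily small in $L^2$ through the successive choices of $n_{\mathsf o}$, $n_{\mathsf t}$ and the stray intensity. ∎

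This fixes $A$. The functions $f$ and $g$ are subadditive, and on a cube they differ by at most a constant times the number of rows near its boundary. By Fekete's lemma,
$$f_\infty:=\lim_{L\to\infty}\frac{\mathbb Ef([0,L)^d)}{L^d}=\lim_{L\to\infty}\frac{\mathbb Eg([0,L)^d)}{L^d}$$
exists, and $\mathbb Ef(W),\mathbb Eg(W)\ge f_\infty|W|$ for every cube $W$. By (3.3) and Lemma 3.3,
$$f_\infty\le N\big(\min(\alpha,1)+C\varepsilon\big).\tag{3.4}$$

## 4 Proof of Theorems 2.1 and 2.2 – The forbidden gap

Let $\Pi$ be the intensity measure of checks, restricted to those that lie in a block satisfying (G1) and are complete for the parameter $\rho_-$. This measure and the loops $\gamma_c$ depend only on the hubs and variables. In such a block, $\Pi$ gives each cell mass $Nh^d(1+O(\delta))$. For a cube $Q$ made of blocks, put
$$\Theta_Q=\frac{\Pi(\{c\text{ in }Q:\gamma_c\text{ bounds in }X_r\})}{N|Q|},\qquad\theta(r)=\mathbb E\Theta_Q .$$
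The function $\theta$ does not depend on $Q$ and is nondecreasing in $r$. The theorems follow from the fact that it skips an interval.

**Proposition 4.1 (Forbidden gap).** *For all $\alpha\in[1-\delta,1+\delta]$, we have $\theta\notin(1/4,3/4)$. Moreover, $\theta\le1/4$ if $\alpha\le1-\delta/2$, and $\theta\ge3/4$ if $\alpha\ge1+\delta/2$.*

We fix $\rho$ and introduce scales. With $p=1/(10d)$, let
$$q_j=\lfloor\ell_j^{p/(10d)}\rfloor,\qquad \ell_{j+1}=q_j\ell_j,\qquad w_j=\ell_j^{d-1-p/4},\qquad \nu_j=\ell_j^{-p/8}.$$
A *level-$j$ cube* is a cube of the grid of side $\ell_j$. Fix $J\ge1$ and let $\Lambda=[0,L)^d$, where $L\to\infty$ through multiples of $\ell_J$. We write $\langle\cdot\rangle$ for the expected spatial average over $\Lambda$, and omit $o(1)$ terms in estimates of such averages.

We use the edge-isoperimetric inequality [5] in the following form. If a grid box of bounded aspect ratio is divided into two sets of at least $x$ vertices each, then at least $cx^{1-1/d}$ edges join them.

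### Step 1 – A Peierls estimate

Let $\mathcal R$ be the set of rows within distance $K$ of $\Lambda$. Given $\mathcal P$, choose $\phi$ uniformly among the $2^{|\mathcal R|-f(\Lambda)}$ vectors in $\mathbb F_2^{\mathcal R}$ orthogonal to all columns located in $\Lambda$.

In this step we also count the blocks touching $\partial\Lambda$ as bad. All resulting boundary errors are bounded by a random variable $\mathcal E$ with $\mathbb E\mathcal E=O(L^{d-1})$. It does not depend on the labelings introduced below.

A *group* is the set of variables of one class in one cell. For $z\in\Lambda$, let $m_i(z)$ be the absolute value of the mean of $(-1)^{\phi(e_v)}$ over the group of class $i$ in the cell of $z$. Put $m_i=0$ for empty groups and outside $\Lambda$. With $H$ the binary entropy, define
$$I(m)=1-H\Big(\frac{1+m}2\Big),\qquad u(z)=\frac1k\sum_iI(m_i(z)).$$
Let $\bar u(z)$ be the average of $u$ over the ball of radius $\rho$ around $z$, and put $\operatorname{dev}=\min(\bar u,1-\bar u)$. The two phases are $u\approx0$ and $u\approx1$.

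For $z$ in a cell $\Delta$ of a good block, let $\psi(z)$ be the mean of $(-1)^{\phi\cdot\pi\gamma_c}$ when the variables of $c$ are uniform on $\prod_iV_i(\Delta)$. Put $\psi=0$ on bad blocks, and set
$$\lambda=\log_2(1+\max(\psi,0)),\qquad \mathsf e=\bar u-\lambda .$$

**Lemma 4.2 (Two wells).** *On $\Lambda$ we have $\log_2(1+|\psi|)\le\bar u-\frac12\operatorname{dev}+2\varepsilon$. In particular,*
$$\mathsf e\ge\tfrac12\operatorname{dev}-2\varepsilon,\qquad|\psi-\bar u|\le C(|\mathsf e|+\operatorname{dev}+\varepsilon).\tag{4.1}$$

*Proof.* Given the cells of the $v_i$, the hub chain in (3.2) is fixed and the $v_i$ are independent. So $|\psi|$ is at most the product of the averages of $m_i$ over $V_i(\Delta)$. These differ by $O(\eta)$ from the averages over the ball. Let $m\in[0,1]$ solve $I(m)=\bar u$. The AM–GM inequality and the convexity of $I$ give $|\psi|\le m^k+\varepsilon/2$. It remains to show that
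$$\log_2(1+m^k)\le I(m)-\tfrac12\min(I(m),1-I(m))+\varepsilon.$$

Write $m=1-2x$. If $x\ge k^{-1/2}$, the left side is at most $2e^{-2\sqrt k}\le\varepsilon$. If $x<k^{-1/2}$, the right side equals $1-\frac32H(x)+\varepsilon$, while
$$1-\log_2(1+m^k)\ge\tfrac12(1-e^{-2kx})\ge0.4\min(kx,1).$$
For $x\ge e^{-\sqrt k}$ we have $H(x)\le\min(3\sqrt k\,x,H(k^{-1/2}))$, which suffices for large $k$. For smaller $x$ we have $\frac32H(x)\le\varepsilon$.

The first bound in (4.1) follows. For the second, if $\bar u\le1/2$, use $|\psi|\le\bar u+2\varepsilon$. If $\bar u>1/2$, use $1-\psi\le4(1-\lambda)=4(\operatorname{dev}+\mathsf e)$. ∎

A *labeling* $s$ assigns $+$, $-$ or $0$ to each block of $\Lambda$, so that blocks of opposite signs never touch. Let $U$, $V$ and $G$ be the unions of the blocks labeled $+$, $-$ and $0$. We call $G$ the *wall*.

The vector $\phi$ defines a labeling $\sigma$. Let $\mu=c_0K^{-d}$ with a small constant $c_0$. Give a block $Q$ the sign $+$ if $\int_Q(1-u)\le\mu|Q|$, and the sign $-$ if $\int_Qu\le\mu|Q|$. Then assign $0$ to the remaining blocks and to all blocks touching a block of opposite sign.

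A wall block $Q$ of $s$ is *matched* if $s=\sigma$ on $5Q$. Let $M(s)$ and $\bar M(s)$ count the matched and unmatched wall blocks. Finally, put $b(Q)=1+C\sum_{Q'\subset7Q}b_0(Q')$.

**Proposition 4.3 (Peierls estimate).** *There are $\tau\ge k^{-C}$ and random variables $\Xi(s)$ with $\mathbb E2^{\Xi(s)}\le1$ such that, for every labeling $s$,*
$$\frac{\Xi(s)}N\ge\frac{f(V)+g(U)-f(\Lambda)}N+|G|+\ell_0^{d-1}\big(\tau M(s)-CK\bar M(s)\big)-\sum_{Q\subset G}b(Q)-\mathcal E.\tag{4.2}$$
*Moreover,*
$$\langle|\mathsf e|+\operatorname{dev}\rangle\le C\varepsilon,\qquad(1-\alpha)\langle\lambda\rangle\le C\varepsilon,\qquad(\alpha-1)\langle1-\lambda\rangle\le C\varepsilon.\tag{4.3}$$

*Proof. The first moment.* Let $G_t$ be the $t$-neighborhood of $G$ in $\Lambda$. For an integer $t\in[\ell_0+K,2\ell_0-K]$, put
$$U_t=U\setminus G_{t+K},\qquad V_t=V\setminus G_t,\qquad S_t=G_{t-K}\cup(U\cap G_{t+K}).$$
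Columns located in $G_t$ vanish on $\mathcal R(U_t)$. Columns located in $V_t$ vanish on $\mathcal R(U_t\cup S_t)$.

Let $g_\Lambda$ be the row rank computed with the columns in $\Lambda$ only. Let $\mathcal C$ be the set of complete checks in $G_t$ that lie in good blocks. Define
$$\Xi_t=f(V_t)+g_\Lambda(U_t)-f(\Lambda)+\sum_\Gamma\big(|\Gamma|I(m_\Gamma)-\log_2(|\Gamma|+1)\big)+\sum_{c\in\mathcal C}(1-\lambda(c)).$$
Here $\Gamma$ runs over the groups in $S_t$ that lie in good blocks, and $m_\Gamma$ is the corresponding value of $m_i$. We claim that $\mathbb E2^{\Xi_t}\le1$.

Reveal the hubs, variables and stray points. Reveal the positions and tags of all checks, and which checks are complete or almost complete. This determines $\mathcal C$. Reveal also all checks outside $\mathcal C$. By Lemma 3.2(b), the rows, $f(V_t)$ and $g_\Lambda(U_t)$ are now known. The checks in $\mathcal C$ are independent, and each has its variables uniform on $\prod_iV_i(\Delta)$.

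Averaging over $\phi$ means summing over all solutions and multiplying by $2^{f(\Lambda)-|\mathcal R|}$. The quantity $\Xi_t$ does not depend on the values of $\phi$ on $\mathcal R(U_t)$. Each choice of the other values extends to at most $2^{|\mathcal R(U_t)|-g_\Lambda(U_t)}$ solutions.

In the sum over these other values, keep only the equations located in $V_t$ and the equations $\phi\cdot\pi\gamma_c=0$ for $c\in\mathcal C$. For fixed $\phi$, the latter hold independently, each with probability at most $2^{\lambda(c)-1}$. This cancels the last sum in $\Xi_t$. The equations in $V_t$ contribute the factor $2^{-f(V_t)}$ and do not involve the groups $\Gamma$. Finally, for each group,
$$\sum_{\phi|_\Gamma}2^{|\Gamma|I(m_\Gamma)}\le(|\Gamma|+1)2^{|\Gamma|},$$
because $\binom xj\le2^{xH(j/x)}$. Multiplying these factors proves the claim. We let $\Xi(s)$ be the average of $\Xi_t$ over $t$. By convexity, $\mathbb E2^{\Xi(s)}\le1$.

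*The global bounds.* Take $s\equiv0$. Jensen's inequality gives $\mathbb E\Xi(s)\le0$. With (G1), (G3) and Lemma 3.3, this reads
$$f_\infty/N\ge\langle u\rangle+\alpha\langle1-\lambda\rangle-C\varepsilon=\alpha+\langle\mathsf e\rangle+(1-\alpha)\langle\lambda\rangle-C\varepsilon.$$
Combining this with (3.4) and (4.1) yields (4.3).

*The lower bound.* In the rest of the proof we suppress errors of total size at most $\sum_{Q\subset G}b(Q)+\mathcal E$. This covers all bad blocks near $G$, and all errors of order $\delta\ell_0^d$ per block. By (3.3),
$$f(V_t)\ge f(V)-N|V\cap G_t|,\qquad g_\Lambda(U_t)\ge g(U)-N|U\cap G_{t+K}|.$$
By (G1) and (G3), the two sums in $\Xi_t$ are at least $N\int_{S_t}u$ and $N\int_{G_t}(1-\lambda)$. Therefore
$$\frac{\Xi_t}N\ge\frac{f(V)+g(U)-f(\Lambda)}N+|G|+\int_{G_t}\mathsf e+\Big[\int u\zeta-|U\cap(G_{t+K}\setminus G_t)|\Big],$$
where $\zeta$ is $\mathbf 1_{S_t}$ minus the average of $\mathbf 1_{G_t}$ over balls of radius $\rho$.

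We have $|\zeta|\le1$, and $\zeta$ is supported in the layer $T_t=G_{t+K}\setminus G_{t-K}$. The parts of this layer in $U$ and in $V$ are far apart. Since the averaging kernel is symmetric, it follows that $\int_U\zeta=|U\cap(G_{t+K}\setminus G_t)|$. So the bracket is at least $-\int_{T_t}|u-\mathbf 1_U|$.

Now average over $t$. The layers lie in $G_{2\ell_0}\setminus G_{\ell_0}$, and each point belongs to a fraction at most $CK/\ell_0$ of them. A block of this region lies in $5Q$ for some wall block $Q$. If $Q$ is matched, the integral of $|u-\mathbf 1_U|$ over that block is at most $\mu\ell_0^d$. The average of the bracket is therefore at least
$$-CK\ell_0^{d-1}\big(\mu M(s)+\bar M(s)\big).$$

Next, let $Q$ be a matched wall block away from $\partial\Lambda$. Since $\sigma(Q)=0$, both $u$ and $1-u$ have integral at least $\mu\ell_0^d$ over $3Q$. We claim that
$$\int_{3Q}\operatorname{dev}\ge c\mu^{1-1/d}\ell_0^{d-1}.$$
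Divide $3Q$ into small cubes of side $1/(10d)$, and call one *high* if the mean of $u$ on it is at least $1/2$. On a small cube with mean $x$ we have $\operatorname{dev}\ge c\min(x,1-x)$. If it has a neighbor of the other kind, then $\operatorname{dev}\ge c$. If both kinds fill a volume of at least $\mu\ell_0^d/2$, the claim follows from the isoperimetric inequality. Otherwise $\int_{3Q}\operatorname{dev}\ge c\mu\ell_0^d$, which is stronger.

Since $3Q\subset G_t$, (4.1) gives $\int_{G_t}\mathsf e\ge c\mu^{1-1/d}\ell_0^{d-1}M(s)$. For small $c_0$, this is at least twice the loss $CK\mu\ell_0^{d-1}M(s)$. This proves (4.2) with $\tau=c\mu^{1-1/d}$. ∎

### Step 2 – Lower bounds for ranks on all regions

Estimate (4.2) compares $f(\Lambda)$ with $f(V)+g(U)$. We now bound the latter from below, simultaneously for all labelings.

**Lemma 4.4 (Local bounds).** *For each level-$j$ cube $Q$, of side $\ell=\ell_j$, there is a random variable $\xi(Q)\ge0$ with the following properties.*

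(a) *If $\Omega$ is a disjoint union of such cubes, of any levels, then $\min(f(\Omega),g(\Omega))\ge f_\infty|\Omega|-N\sum_Q\xi(Q)$.*

(b) *$\xi(Q)$ depends only on the points within distance $2\ell^{1+p}$ of $Q$. Resampling one site changes it by at most $k^C$ in $L^2$.*

(c) *$\mathbb E\xi(Q)\le k^C\ell^{d-1-p}$.*

*Proof.* Order the sites lexicographically, and let $x$ be a site in a cube $W$. Delete all rows outside $W$, and let $f_W(x)$ be the increase in rank when the columns at $x$ are added to the columns at all earlier sites. Define $g_W(x)$ in the same way, exchanging rows and columns.

An increase in rank can only shrink if we delete coordinates or add earlier vectors. Hence $f_W(x)$ and $g_W(x)$ are nondecreasing in $W$. For the same reason, for any choice of cubes $W(x)\ni x$,
$$f(\Omega)\ge\sum_{x\in\Omega}f_{W(x)}(x),\qquad g(\Omega)\ge\sum_{x\in\Omega}g_{W(x)}(x).$$
Let $W$ be the $\lceil\ell^{1+p}\rceil$-neighborhood of $Q$, and put
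$$\xi(Q)=N^{-1}\Big(f_\infty|Q|-\min\Big\{\sum_{x\in Q}f_W(x),\sum_{x\in Q}g_W(x)\Big\}\Big)_+.$$
This gives (a).

The sums count the elements of a greedy basis that are located in $Q$. Deleting one row removes at most one element from the greedy basis of columns. It removes at most one element from the greedy basis of rows, and adds at most one. By locality, resampling a site thus changes either sum by at most twice the number of old and new rows within distance $K$ of it. With Lemma 3.3, this gives (b).

For any cube $W'$, the sum $\sum_{x\in W'}f_{W'}(x)$ is at least $g(W')$ minus the number of rows within distance $K$ of $\partial W'$. The same holds with $f$ and $g$ exchanged. Take $W'$ of side $\lceil\ell^{1+p}\rceil$. Monotonicity and stationarity then give, for $x\in Q$,
$$\mathbb Ef_W(x),\ \mathbb Eg_W(x)\ge f_\infty-k^CN\ell^{-1-p}.$$

The Efron–Stein inequality bounds a variance by the sum of the mean squared changes under resampling single sites. So each sum in the definition of $\xi(Q)$ has standard deviation at most $k^CN\ell^{(1+p)d/2}$. Since $d\ge3$, this is at most $k^CN\ell^{d-1-p}$, which proves (c). ∎

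Let $n_j(s)$ be the number of level-$j$ cubes that contain a wall block of $s$.

**Proposition 4.5 (Uniform bound).** *There is a random variable $\mathcal Y$ with $\mathbb E\mathcal Y\le L^d\ell_J^{-1-p/2}$ such that, for all labelings $s$,*
$$\frac{f(V)+g(U)}N+|G|-\sum_{Q\subset G}b(Q)\ge\frac{f_\infty L^d}N-\sum_{j=1}^Jw_jn_j(s)-\mathcal Y.$$

*Proof.* For a block $Q$, put $Y(Q)=\max(\xi(Q),b(Q)+1)$. For a cube $Q$ of level $j\ge1$, put
$$\Sigma(Q)=\sum_{Q'}Y(Q'),\qquad Y(Q)=\max\big(\xi(Q),\Sigma(Q)-w_j\big),$$
where $Q'$ runs over the level-$(j-1)$ cubes in $Q$. Let $\mathcal Y$ be the sum of $Y$ over the level-$J$ cubes in $\Lambda$.

A cube with no wall block has constant sign. Hence $U$ and $V$ are disjoint unions of maximal such cubes of level at most $J$. By Lemma 4.4(a) and (3.4), the left side of the assertion falls short of $f_\infty L^d/N$ by at most the sum of $\xi$ over these cubes plus the sum of $b+1$ over the wall blocks. By induction on the level, this total is at most $\mathcal Y+\sum_jw_jn_j(s)$.

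It remains to prove $\mathbb EY(Q)\le\ell_j^{d-1-p/2}$ at every level $j$. For $j=0$ this follows from Lemmas 3.3 and 4.4(c). If it holds at level $j-1$, then $\mathbb E\Sigma(Q)\le w_j$.

The variable $\Sigma(Q)$ is a $1$-Lipschitz function, for the $\ell^1$-norm, of the values of $\xi$ and $b$ on smaller cubes. One site affects at most $C\ell_i^{pd}$ of these values at level $i$, each by at most $k^C$ in $L^2$. At most $C\ell_j^{(1+p)d}$ sites matter. By Efron–Stein,
$$\mathbb E(\Sigma(Q)-w_j)_+\le\sqrt{\operatorname{Var}\Sigma(Q)}\le k^C\ell_j^{pd+(1+p)d/2}=k^C\ell_j^{d/2+0.15}.$$
Using $d\ge3$ again, $\mathbb EY(Q)\le k^C\ell_j^{d-1-p}\le\ell_j^{d-1-p/2}$. ∎

### Step 3 – Pruning the interface

The labeling $\sigma$ may have small islands and thin branches, for which the cost $\sum_jw_jn_j$ exceeds the gain in (4.2). We remove them by a deterministic procedure. In this step, cubes and neighborhoods are intersected with $\Lambda$.

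For a union $\Omega$ of blocks, let $P_s(\Omega)$ be $\ell_0^{d-1}$ times the number of wall blocks in $\Omega$. Put
$$\operatorname{cost}_j(s,\Omega)=\ell_0^{d-1}\#\{\text{unmatched wall blocks in }\Omega\}+\sum_{i=1}^jw_i\,\#\{\text{level-}i\text{ cubes containing a wall block of }\Omega\}.$$

**Lemma 4.6 (Pruning).** *For every $\sigma$ there is a labeling $s$ that differs from $\sigma$ on a volume of at most $C\nu_1L^d$ and satisfies*
$$\operatorname{cost}_J(s,\Lambda)\le C\ell_0^{-p/(10d)}P_s(\Lambda).$$

*Proof.* We construct $s_0=\sigma,s_1,\dots,s_J$ such that, for all $\Omega$,
$$\operatorname{cost}_j(s_j,\Omega)\le\kappa_j\,P_{s_j}(3\ell_j\text{-neighborhood of }\Omega).\tag{4.4}$$
Here $\kappa_0=0$ and $\kappa_{j+1}=\kappa_j+C\ell_j^{-p/(10d)}$, so that $\kappa_j\le C\ell_0^{-p/(10d)}\le1$. Given $s=s_j$, write $\ell=\ell_{j+1}$ and $\nu=\nu_{j+1}$.

*Construction.* A level-$(j+1)$ cube $Q$ is *heavy* if $P_s(Q)\ge\nu\ell^{d-1}$. It is *quiet* if $5Q$ contains no heavy cube.

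Let $Q$ be quiet. Apply the isoperimetric inequality to the blocks labeled $+$ in $3Q$, all of whose outside neighbors are wall blocks. It gives a sign $\chi(Q)$ such that the blocks of the opposite sign in $3Q$ have volume at most $C\nu^{d/(d-1)}\ell^d$. All blocks of $3Q$ not labeled $\chi(Q)$ together have volume at most $C\nu\ell^d$. In particular, quiet cubes that touch have the same sign.

For each quiet $Q$, let $Q^*$ be its $t$-neighborhood, where $t\in[0,\ell/4]$ is a multiple of $\ell_0$ chosen below. Let $E$ be the union of the $Q^*$. Let $\mathcal N(Q)$ be the set of blocks of sign $-\chi(Q)$ that lie outside $Q^*$ and touch it.

Define $s'=s_{j+1}$ to be $\chi(Q)$ on each $Q^*$, to be $0$ on the blocks of the sets $\mathcal N(Q)$ outside $E$, and to equal $s$ elsewhere. This is a labeling. It agrees with $s$ on heavy cubes and differs from $s$ on a volume of at most $C\nu L^d$. Summing over $j$ gives the volume bound.

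*Choice of $t$.* Put
$$c(Q)=P_s(5\ell_j\text{-neighborhood of }\partial Q^*)+\ell_0^{d-1}\#\mathcal N(Q)+\sum_{i=1}^jw_i\,\#\{\text{level-}i\text{ cubes containing a block of }\mathcal N(Q)\}.$$
Choose $t$ uniformly at random. A given cube of level $i\le j$ touches $\partial Q^*$ with probability at most $C\ell_i/\ell$. A cube counted in the last sum either contains a wall block of $s$ or has the sign $-\chi(Q)$ throughout. There are at most $C\nu^{d/(d-1)}(\ell/\ell_i)^d$ cubes of the second kind in $3Q$. Since $\sum_{i\ge1}w_i\ell_i^{1-d}\le1$, the mean of $c(Q)$ is at most
$$Cq_j^{-1}\big(P_s(3Q)+\operatorname{cost}_j(s,3Q)\big)+C\nu^{d/(d-1)}\ell^{d-1}.$$
By (4.4), $\operatorname{cost}_j(s,3Q)\le P_s(5Q)\le C\nu\ell^{d-1}$. We can therefore fix $t$ so that
$$c(Q)\le C\big(q_j^{-1}+\nu^{1/(d-1)}\big)\nu\ell^{d-1}.\tag{4.5}$$

*Verification of (4.4).* Fix $\Omega$, and let $\Omega'$ be its $3\ell$-neighborhood. Call a level-$(j+1)$ cube *relevant* if it is within distance $\ell$ of $\Omega\setminus E$.

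Every wall block of $s'$ lies outside $E$. It is either a wall block of $s$ or belongs to some $\mathcal N(Q)$. An old wall block can become unmatched only within distance $5\ell_j$ of some $\partial Q^*$. Hence
$$\operatorname{cost}_{j+1}(s',\Omega)\le\operatorname{cost}_j(s,\Omega\setminus E)+\sum_{Q\text{ relevant}}\big(c(Q)+w_{j+1}\big),$$
where $c(Q)=0$ if $Q$ is not quiet.

A wall block of $s$ within distance $3\ell_j$ of $\Omega\setminus E$ either survives in $s'$ or is counted in $c(Q)$ for a relevant $Q$. So (4.4) gives
$$\operatorname{cost}_j(s,\Omega\setminus E)\le\kappa_jP_{s'}(\Omega')+\sum_{Q\text{ relevant}}c(Q).$$

Each point of $\Omega\setminus E$ lies in a cube $Q$ that is not quiet, so $5Q\subset\Omega'$ contains a heavy cube. Heavy cubes are unchanged. Thus the number of relevant cubes is at most $CP_{s'}(\Omega')/(\nu\ell^{d-1})$. By (4.5), inequality (4.4) holds at level $j+1$ with an increment in $\kappa_j$ of at most
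$$C\big(q_j^{-1}+\nu^{1/(d-1)}+w_{j+1}/(\nu\ell^{d-1})\big)\le C\ell_j^{-p/(10d)}.\qquad∎$$

### Step 4 – Conclusion

*Proof of Proposition 4.1.* We first show that large cubes are nearly pure. To encode a labeling, record for each level-$J$ cube its constant sign, or the symbol $0$ if it contains a wall block. Repeat this on the subcubes of each cube that received a $0$, down to the blocks. This is a prefix code on three symbols, of length
$$\operatorname{len}(s)=(L/\ell_J)^d+\sum_{j=1}^Jq_{j-1}^dn_j(s).$$
Hence $\sum_s3^{-\operatorname{len}(s)}\le1$. Since $\mathbb E2^{\Xi(s)}\le1$, Jensen's inequality gives $\mathbb E\max_s(\Xi(s)-2\operatorname{len}(s))\le0$.

Insert Propositions 4.3 and 4.5, and use $2q_{j-1}^d\le w_j$ and $\mathbb Ef(\Lambda)=f_\infty L^d+o(L^d)$. We obtain
$$\mathbb E\max_s\Big[\ell_0^{d-1}\big(\tau M(s)-CK\bar M(s)\big)-2\sum_{j=1}^Jw_jn_j(s)\Big]\le3L^d\ell_J^{-1-p/2}+o(L^d).$$

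Take the labeling $s$ from Lemma 4.6. For it, the bracket is at least $\tau P_s(\Lambda)-CK\operatorname{cost}_J(s,\Lambda)$. If $C_0$ is large, this is at least $\operatorname{cost}_J(s,\Lambda)\ge w_Jn_J(s)$. The expected fraction of level-$J$ cubes containing a wall block of $s$ is therefore at most $3\ell_J^{-p/4}+o(1)$.

On all other level-$J$ cubes $s$ has constant sign, and $s$ agrees with $\sigma$ outside a fraction $C\nu_1$ of $\Lambda$. Write $u_Q$ for the mean of $u$ over the level-$J$ cube $Q$. For large $k$ and every $J$,
$$\big\langle\min(u_Q,1-u_Q)\big\rangle\le\mu+C\nu_1+3\ell_J^{-p/4}\le0.01.\tag{4.6}$$

Next we relate $u_Q$ to $\theta$. Put
$$F_Q=\frac1{N|Q|}\int_{c\text{ in }Q}(-1)^{\phi\cdot\pi\gamma_c}\,\Pi(dc).$$
In a good block, $\prod_iV_i(\Delta)$ loses only a fraction $O(\delta)$ of its elements when $\rho$ is replaced by $\rho_-$. Hence (4.1), (4.3) and Lemma 3.3 give
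$$\langle|F_Q-u_Q|\rangle\le C\delta+C/\ell_J.\tag{4.7}$$

Given $\mathcal P$, the mean of $(-1)^{\phi\cdot x}$ is $1$ if $x$ lies in the span of the columns in $\Lambda$, and $0$ otherwise. This span increases to the span of all columns as the distance from $Q$ to $\partial\Lambda$ grows. By Lemma 3.2(a), the conditional mean of $F_Q$ then converges to $\Theta_Q$. Its conditional variance converges to
$$v_Q=(N|Q|)^{-2}\,\Pi^{\otimes2}\big(\{c,c'\text{ in }Q:\ \gamma_c+\gamma_{c'}\text{ bounds, but }\gamma_{c'}\text{ does not}\}\big).$$

For a pair counted here, adding the point $c$ makes $\gamma_c$ a boundary, and hence also $\gamma_{c'}$. Let $D_c\Theta_Q\ge0$ be the change in $\Theta_Q$ caused by adding $c$. Given all other points, the number $\mathcal N_Q$ of checks in $Q$ of the kind measured by $\Pi$ is Poisson with mean $\Pi(Q)\le2N|Q|$. The Mecke formula [18, Theorem 4.1] gives
$$N|Q|\,\mathbb Ev_Q\le\mathbb E\int_{c\text{ in }Q}D_c\Theta_Q\,\Pi(dc)=\mathbb E\big[\Theta_Q(\mathcal N_Q-\Pi(Q))\big]\le C\sqrt{N|Q|}.$$
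So $\mathbb Ev_Q\to0$ as $J\to\infty$. By the ergodic theorem, $\Theta_Q\to\theta$ in $L^1$. Thus $\langle|F_Q-\theta|\rangle\to0$ if we let $L\to\infty$ and then $J\to\infty$.

With (4.6) and (4.7), this shows that $\theta$ is within $0.02$ of $0$ or of $1$. It also shows that $\theta=\langle\lambda\rangle+O(\delta)$. Since $\varepsilon=\delta^2$, the last two bounds in (4.3) identify the phase when $|\alpha-1|\ge\delta/2$. ∎

*Proof of Theorems 2.1 and 2.2.* By Proposition 4.1 and monotonicity, there is an interior point $r_*$ of our range of radii with $\theta(r_*+)-\theta(r_*-)\ge1/2$.

Lemma A.1 expresses $\Psi(r)$ as the integrated mean of the add-one cost $D_x(r)$. Almost surely, the link of $x$ is constant for $r$ near $r_*$. By (A.1), $D_x(r)$ is then nondecreasing near $r_*$. It jumps by at least one if the link contains a cycle that bounds in $X_r$ for all $r>r_*$ and for no $r<r_*$.

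We apply this to the checks $c$ measured by $\Pi$ and their cycles $\gamma_c$. Dominated convergence gives
$$\Psi(r_*+)-\Psi(r_*-)\ge N\big(\theta(r_*+)-\theta(r_*-)\big)\ge N/2.$$
This proves Theorem 2.2. Theorem 2.1 follows from Lemma A.2. ∎

## Appendix A: Add-one costs and tightness

Filtration times of simplices with at least two vertices have no atoms. Indeed, each is the circumradius of an affinely independent subset of the vertices, which is a nonconstant analytic function of the positions. This justifies the claim above that links are locally constant in $r$.

Let $\mathcal L$ be the link at radius $r$ of an added point $x$, and let $X\supset\mathcal L$ be the complex before the addition. By the Mayer–Vietoris sequence, the first Betti number changes by
$$\dim\ker\big(\tilde H_0(\mathcal L)\to\tilde H_0(X)\big)+\dim\ker\big(H_1(\mathcal L)\to H_1(X)\big)-\dim H_1(\mathcal L),\tag{A.1}$$
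which is read as zero if $\mathcal L$ is empty. Let $D_x(r)$ be this quantity for $X=X_r$.

**Lemma A.1.** *The limit $\Psi(r)$ exists and equals the integral of $\mathbb ED_x(r)$ over $[0,1)^d\times A$ with respect to the intensity measure. Moreover, $\mathbb EZ_L(r,r)^2$ is bounded uniformly in $L$ and locally uniformly in $r$.*

*Proof.* The quantity (A.1) is bounded in absolute value by the squared number of neighbors of $x$. For fixed $\mathcal L$ it is nondecreasing in $X$. It converges to $D_x(r)$ as $X$ increases to $X_r$, since chains are finite.

By the Mecke formula, $\operatorname{Cov}(\beta_L^{r,r},\#\mathcal P_L)$ is the integral of the mean add-one cost over the window. The first claim follows by stationarity and dominated convergence. The second follows from the Poincaré inequality [18, Theorem 18.7], which bounds the variance by the integral of the mean squared add-one cost. ∎

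**Lemma A.2.** *If a subsequence of either process in Theorem 2.1 is tight, then $\Psi$ is continuous at $r_*$.*

*Proof.* Almost surely, any two edges or triangles with equal filtration times share a vertex. A jump of $\beta_L^{r,s}$ in either parameter is thus bounded by a power of the largest number of points in a region of bounded size. The mean $\mathbb E\beta_L^{r,s}$ is continuous. So the largest jump of $Z_L$ tends to zero in probability.

Tightness implies that the Skorokhod modulus $\omega'_t$ of [2] is small in probability, uniformly along the subsequence, when $t$ is small. The ordinary modulus of continuity is at most $4\omega'_t$ plus twice the largest jump. Put $\Delta_L=Z_L(r',r')-Z_L(r,r)$. For each $a>0$, it follows that $\limsup_L\mathbb P(|\Delta_L|>a)\to0$ along the subsequence as $r,r'\to r_*$.

Let $T_L=L^{-d/2}(\#\mathcal P_L-\mathbb E\#\mathcal P_L)$, which is bounded in $L^4$. By Hölder's inequality,
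$$|\mathbb E\Delta_LT_L|\le a\,\mathbb E|T_L|+\|\Delta_L\|_2\,\|T_L\|_4\,\mathbb P(|\Delta_L|>a)^{1/4}.$$
The left side converges to $|\Psi(r')-\Psi(r)|$. The claim follows from Lemma A.1 on letting $r,r'\to r_*$ and then $a\to0$. ∎
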